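\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PW}{PW}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title[Sharp bounds for exponential frames]{Sharp bounds for exponential frames near the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every set $\Omega\subseteq\R^d$ of finite measure and every $0<\ve\le1$, we construct an exponential frame for $L^2(\Omega)$ of uniform density $(1+\ve)|\Omega|$ with frame bounds $\ve^2|\Omega|/24$ and $32|\Omega|$. We show that the order $\ve^{-2}$ of their ratio cannot be improved. At the expense of the upper constant, the lower constant can be taken arbitrarily close to $(\sqrt{1+\ve}-1)^2$. If the density is not prescribed, then any $A,B>0$ with $\sqrt B-\sqrt A>2\sqrt{|\Omega|}$ are the bounds of an exponential frame. For frequencies in a lattice, the last two statements are best possible. This determines the optimal constants in a theorem of Bownik and van Velthoven.
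\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subseteq\R^d$ be a set of Lebesgue measure $0<|\Omega|<\infty$, and write $e_\lambda(t)=e^{2\pi i\lambda\cdot t}$. For a discrete set $\Lambda\subseteq\R^d$, the system $E(\Lambda)=\{e_\lambda\}_{\lambda\in\Lambda}$ is a \emph{frame} for $L^2(\Omega)$ with \emph{bounds} $A,B>0$ if
\[
A\|f\|^2\le\sum_{\lambda\in\Lambda}|\lan f,e_\lambda\ran|^2\le B\|f\|^2\quad\text{for all}\quad f\in L^2(\Omega).
\]
The size of $\Lambda$ is measured by its Beurling densities
\[
D^-(\Lambda)=\liminf_{R\to\infty}\inf_{Q}\frac{\#(\Lambda\cap Q)}{R^d},\qquad
D^+(\Lambda)=\limsup_{R\to\infty}\sup_{Q}\frac{\#(\Lambda\cap Q)}{R^d},
\]
where $Q$ runs over the cubes of side $R$. When the two agree, $\Lambda$ has \emph{uniform density} $D(\Lambda)$. Every frame obeys Landau's inequality $D^-(\Lambda)\ge|\Omega|$; see \cite{Landau}.

For compact spectra, frames of density at most $(1+\ve)|\Omega|$ were found in \cite{Marzo,NOU13,AAC}. Nitzan, Olevskii and Ulanovskii \cite{NOU16} proved that every set of finite measure has a frame with bounds $c|\Omega|$ and $C|\Omega|$, with absolute constants. Bownik and van Velthoven \cite[Theorem 1.1]{BV1} obtained the two properties together. For compact $\Omega$ in an interval of length $L$, they constructed $\Lambda\subseteq L^{-1}\Z$ of uniform density at most $(1+\ve)|\Omega|$ with bounds $A(\ve)|\Omega|$ and $B(\ve)|\Omega|$, where $A(\ve)\asymp\ve^2$ and $B(\ve)\asymp\ve^{-4}$ as $\ve\to0$. In \cite{BV2} they extended the existence of such frames to all sets of finite measure, under the condition $D^+(\Lambda)\le(1+\ve)|\Omega|$; Riesz sequences are treated in \cite{BV3}. One cannot take $\ve=0$, by \cite{KNO,EV}; see also \cite{OC,Wan} for the nonexistence of Riesz bases on balls and triangles. The purpose of this paper is to find the true size of the frame bounds. Our main result is the following.

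\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^d$ have finite positive measure and let $\ve>0$. Suppose that
\[
b>4(1+\ve)\quad\text{and}\quad
0<a<\Big(1-2\sqrt{(1+\ve)/b}\Big)^2\big(\sqrt{1+\ve}-1\big)^2 .
\]
Then there is $\Lambda\subseteq\R^d$ of uniform density $D(\Lambda)=(1+\ve)|\Omega|$ such that
\begin{equation}\label{eq:main}
a|\Omega|\,\|f\|^2\le\sum_{\lambda\in\Lambda}|\lan f,e_\lambda\ran|^2\le b|\Omega|\,\|f\|^2\quad\text{for all}\quad f\in L^2(\Omega).
\end{equation}
If $\Omega$ lies in a cube of side $L$ with $L^d>(1+\ve)|\Omega|$, one can take $\Lambda\subseteq L^{-1}\Z^d$.
\end{theorem}

For $\ve\le1$ the values $a=\ve^2/24$ and $b=32$ are admissible. Letting $b$ grow brings $a$ arbitrarily close to $(\sqrt{1+\ve}-1)^2$. The first step in the proof is a sharp form of the theorem of \cite{NOU16}.

\begin{theorem}\label{thm:two}
Let $\Omega\subseteq\R^d$ have finite positive measure, and let $A,B>0$ satisfy
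\[
\sqrt B-\sqrt A>2\sqrt{|\Omega|}.
\]
Then $L^2(\Omega)$ has a frame $E(\Lambda)$ with bounds $A,B$. If $\Omega$ lies in a cube of side $L$ with $L^d\ge A$, one can take $\Lambda\subseteq L^{-1}\Z^d$.
\end{theorem}

Our third result is a converse to both theorems.

\begin{theorem}\label{thm:sharp}
Let $\ve\ge0$ and $\delta>0$. There is a finite union of intervals $\Omega\subseteq[0,1]$ such that the following hold whenever $\Lambda\subseteq\R$ and $a,b>0$ satisfy \eqref{eq:main}.
\begin{enumerate}[(i)]
\item If $\Lambda\subseteq\Z$ and $D^-(\Lambda)\le(1+\ve)|\Omega|$, then $a\le(\sqrt{1+\ve}-1)^2+\delta$.
\item If $\Lambda\subseteq\Z$ and $D^+(\Lambda)\ge(1+\ve)|\Omega|$, then $b\ge(\sqrt{1+\ve}+1)^2-\delta$.
\item If $\Lambda$ is arbitrary and $D^-(\Lambda)\le(1+\ve)|\Omega|$, then $a\le(5\ve^2+\delta)\,b$.
\end{enumerate}
\end{theorem}

Thus the best ratio $b/a$ available for all spectra on the line lies between $\ve^{-2}/5$ and $768\,\ve^{-2}$, for $0<\ve\le1$. In the same range, the constants in \cite[Theorem 1.1]{BV1} satisfy
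\[
\sup A(\ve)=(\sqrt{1+\ve}-1)^2\quad\text{and}\quad\inf B(\ve)=4,
\]
and the factor $2$ in Theorem \ref{thm:two} cannot be lowered; see Corollary \ref{cor:opt}.

Two natural statements are not proved here. First, we do not know whether both constants $(\sqrt{1+\ve}\pm1)^2$ can be approached by a single frame of density $(1+\ve)|\Omega|$. Theorem \ref{thm:two} approaches both but does not fix the density, while Theorem \ref{thm:main} fixes the density and trades one constant against the other. Second, for frequencies outside the lattice our converse gives the optimal order of $b/a$, but not the exact constants.

The numbers $(\sqrt{1+\ve}\pm1)^2$ are the edges of the Marchenko--Pastur law \cite{MP}. They appear in the weighted sparsification theorem of Batson, Spielman and Srivastava \cite{BSS}, whose method also gives unweighted lower bounds of this type for finite frames \cite{BSU,CD}. For compact spectra, the orders $\ve^2$ and $1$ can be reached by applying such a one-sided selection to the frames of \cite{NOU16}. To get the exact constants, we use the interlacing families of Marcus, Spielman and Srivastava \cite{MSS} for a product of two determinants, as in Kyng, Luh and Song \cite{KLS}. Our new observation is that, for Fourier matrices, symmetry and the Rayleigh inequality bound the roots of the expected polynomial with no loss. Theorem \ref{thm:sharp} is an analogue of the Alon--Boppana bound for graphs (cf.\ \cite{ST}). It rests on a spectrum made of many pieces, each of which can be translated while the others stay fixed. Translations of the spectrum are also central in \cite{KNO,OC}.

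Section \ref{sec:finite} contains the finite-dimensional selection theorems. Theorems \ref{thm:main} and \ref{thm:two} are proved in Section \ref{sec:frames}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\subsection*{Notation}
We write $\Id$ for an identity operator, $vv^*$ for the operator $f\mapsto\lan f,v\ran v$, and $\one_S$ for the indicator of $S$. Inequalities between self-adjoint operators refer to the usual order. A frame is \emph{Parseval} if its bounds are $A=B=1$. Cubes are half-open with sides parallel to the axes, and $\Z_m=\Z/m\Z$.

\section{Revisiting the method of interlacing families}\label{sec:finite}

A real polynomial $f$ in $N$ variables is \emph{stable} if it has no zero whose coordinates all lie in the open upper half-plane. It is \emph{multi-affine} if it has degree at most one in each variable. A point $w\in\R^N$ is \emph{above the roots} of $f$ if $f>0$ on $w+[0,\infty)^N$. We write $f_s=\partial_sf$ and use the following standard facts.

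\begin{enumerate}[(S1)]
\item The polynomial $\det(X+\sum s_ix_ix_i^*)$ is stable for $X>0$. The class of polynomials that are stable or zero is closed under products, partial derivatives, the operators $1+c\,\partial_s$ with $c\in\R$, and substitutions of real affine functions with nonnegative linear part; see \cite[Section 3]{MSS}.
\item If $f$ is stable and multi-affine, then $ff_{st}\le f_sf_t$ on $\R^N$ for all variables $s,t$; see \cite[Theorem 5.6]{Branden}.
\item If $f$ is stable and $w$ is above its roots, then each quotient $f_r/f$ is nonincreasing and convex in every coordinate on $w+[0,\infty)^N$; see \cite[Lemma 5.7]{MSS}.
\end{enumerate}
On multi-affine polynomials we have
\[
1-2c^2\partial_s\partial_t=\big(1-c(\partial_s+\partial_t)\big)\big(1+c(\partial_s+\partial_t)\big).
\]
By (S1), the operator $1-z\partial_s\partial_t$ therefore preserves stability of such polynomials when $z\ge0$.

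The selection principle that we need is contained in \cite[Theorems 3.4 and 4.5, Corollary 4.4]{MSS}.

\begin{theorem}[\cite{MSS}]\label{thm:mss}
Let $r_1,\dots,r_m$ be independent, finitely supported random vectors in $\C^n$, let $M_0$ be Hermitian, and put $M=M_0+\sum r_ir_i^*$. Then $\mathbb E\det(\zeta\Id-M)$ has only real roots. With positive probability, the largest eigenvalue of $M$ is at most the largest of these roots.
\end{theorem}

In \cite{MSS} one has $M_0=0$. The general case follows by writing $M_0+c\Id$, for large $c$, as a sum of deterministic terms $rr^*$.

Given positive definite matrices $X,Y$ of sizes $n_1,n_2$ and vectors $x_i\in\C^{n_1}$, $y_i\in\C^{n_2}$, $1\le i\le m$, define
\begin{equation}\label{eq:F}
F_z(s,t)=\prod_{i=1}^m(1-z\partial_{s_i}\partial_{t_i})\Big[\det\Big(X+\sum_is_ix_ix_i^*\Big)\det\Big(Y+\sum_it_iy_iy_i^*\Big)\Big]
\end{equation}
and $q(z)=F_z(0,0)$. For $z\ge0$, the polynomial $F_z$ is stable and multi-affine. The next lemma is the two-determinant device of \cite{KLS}, with different vectors allowed in the two factors.

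\begin{lemma}\label{lem:select}
Let $0<p<1$. If $q$ has no zero in $[0,p(1-p))$, then there is $S\subseteq\{1,\dots,m\}$ such that
\begin{equation}\label{eq:select}
\sum_i\big(p-\one_S(i)\big)x_ix_i^*\le X\quad\text{and}\quad\sum_i\big(\one_S(i)-p\big)y_iy_i^*\le Y.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_i\in\{0,1\}$ be independent with mean $p$. Put $\tilde x_i=X^{-1/2}x_i$, $\tilde y_i=Y^{-1/2}y_i$ and
\[
M=\sum_i(p-\xi_i)\tilde x_i\tilde x_i^*\ \oplus\ \sum_i(\xi_i-p)\tilde y_i\tilde y_i^*.
\]
This matrix has the form required in Theorem \ref{thm:mss}, with $r_i=\tilde x_i\oplus0$ if $\xi_i=0$ and $r_i=0\oplus\tilde y_i$ if $\xi_i=1$. Both determinants are multi-affine, and $\xi_i-p$ has mean zero and variance $p(1-p)$. Hence
\[
\det X\det Y\cdot\mathbb E\det(\zeta\Id-M)=\zeta^{n_1+n_2}\,q\big(p(1-p)/\zeta^2\big).
\]
This has no root $\zeta>1$, so $M\le\Id$ for some outcome. Take $S=\{i:\xi_i=1\}$.
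\end{proof}

We apply the lemma twice. Call a frame $v_1,\dots,v_m$ \emph{transitive} if its Gram matrix is invariant under a transitive group of permutations of the indices.

\begin{theorem}\label{thm:transitive}
Let $v_1,\dots,v_m$ be a transitive Parseval frame for $\C^n$. Suppose that $0<p<1$, that $A<p<B$, and that
\[
(p-A)(B-p)\ge4p(1-p)\frac nm.
\]
Then there is $S\subseteq\{1,\dots,m\}$ with $A\Id\le\sum_{i\in S}v_iv_i^*\le B\Id$.
\end{theorem}

\begin{proof}
First take $X=Y=\Id$ and $x_i=y_i=v_i$ in \eqref{eq:F}. Let $g_S$ be the Gram determinant of $\{v_i\}_{i\in S}$. Then
\[
\det\Big(\Id+\sum_is_iv_iv_i^*\Big)=\sum_Sg_S\prod_{i\in S}s_i,\qquad q(z)=\sum_S(-z)^{\#S}g_S^2 .
\]
We claim that $q$ has no zero in $[0,m/(4n))$.

We have $g_{S\cup\{i\}}=g_S\operatorname{dist}(v_i,\operatorname{span}\{v_j\}_{j\in S})^2$ for $i\notin S$. The Parseval property thus gives $\sum_{i\notin S}g_{S\cup\{i\}}=(n-\#S)g_S$, and so
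\[
\sum_i\partial_{s_i}F_z(0,0)=\sum_S(-z)^{\#S}(n-\#S)g_S^2=nq(z)-zq'(z).
\]
By transitivity and the symmetry between $s$ and $t$, each of the $2m$ first derivatives of $F_z$ at the origin equals $(nq-zq')/m$. Moreover,
\[
\sum_i\partial_{s_i}\partial_{t_i}F_z(0,0)=\sum_S\#S\,(-z)^{\#S-1}g_S^2=-q'(z).
\]
Summing (S2) over the pairs $(s_i,t_i)$ yields $-qq'\le(nq-zq')^2/m$ for $z\ge0$. In terms of $\kappa(z)=-zq'(z)/(nq(z))$, this reads
\begin{equation}\label{eq:kappa}
\kappa(z)\le\frac{nz}{m}\big(1+\kappa(z)\big)^2 .
\end{equation}
Suppose that $z_0$ is the first positive zero of $q$. Then $\kappa$ is continuous on $[0,z_0)$, vanishes at $0$, and tends to $+\infty$ at $z_0$. So $\kappa(z)=1$ for some $z<z_0$, and \eqref{eq:kappa} gives $z\ge m/(4n)$. This proves the claim.

Now take $X=(p-A)\Id$ and $Y=(B-p)\Id$. This replaces $q(z)$ by a positive multiple of $q\big(z/((p-A)(B-p))\big)$, which has no zero in $[0,p(1-p))$. Since $\sum_iv_iv_i^*=\Id$, the inequalities \eqref{eq:select} are the required bounds.
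\end{proof}

For $p=1/2$, Theorem \ref{thm:transitive} splits the frame into two parts with bounds $\frac12\pm\sqrt{n/m}$. For general Parseval frames with $\|v_i\|^2\le\eta<1/4$, the deviation obtained in \cite{BCMS} is $\sqrt{2\eta(1-2\eta)}$, which is asymptotically larger by the factor $\sqrt2$. Polynomials closely related to $q$ are studied by the barrier method in \cite{LR}.

The second application has no symmetry, and we do use barriers. The next lemma is an asymmetric version of the estimate of Anari and Oveis Gharan \cite{AO} for the operator $1-\partial^2$.

\begin{lemma}\label{lem:barrier}
Let $0<p<1$ and $\alpha_i,\beta_i>0$. Suppose that $X_0=X-\sum\alpha_ix_ix_i^*$ and $Y_0=Y-\sum\beta_iy_iy_i^*$ are positive definite and that
\[
p(1-p)\bigg(\frac{\lan X_0^{-1}x_i,x_i\ran}{\beta_i}+\frac{\lan Y_0^{-1}y_i,y_i\ran}{\alpha_i}\bigg)\le1\quad\text{for all }i.
\]
Then there is $S$ satisfying \eqref{eq:select}.
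\end{lemma}

\begin{proof}
Fix $0\le z\le p(1-p)$. We first treat one factor of \eqref{eq:F}. Let $f$ be stable and multi-affine, let $w$ be above its roots, and let $s,t$ be two of the variables. Put $\Phi=f_s/f$, $\Psi=f_t/f$ and $\Gamma=f_{st}/f$, and assume that $\alpha,\beta>0$ satisfy
\begin{equation}\label{eq:step}
z\big(\Phi(w)/\beta+\Psi(w)/\alpha\big)\le1 .
\end{equation}
Let $w'$ be obtained from $w$ by increasing $s$ by $\alpha$ and $t$ by $\beta$, and let $g=f-zf_{st}$. We claim that $w'$ is above the roots of $g$, and that $(g_r/g)(w')\le(f_r/f)(w)$ for every other variable $r$.

Since $f$ is multi-affine and positive above $w$, the functions $\Phi,\Psi,\Gamma$ are nonnegative there. At a point above $w'$ we have $f-\alpha f_s>0$, that is, $\Phi<1/\alpha$. By (S2), (S3) and \eqref{eq:step}, at such a point $z\Gamma\le z\Phi\Psi\le z\Phi\Psi(w)\le\alpha\Phi<1$. Hence $g>0$ above $w'$.

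Next, put $\partial=\alpha\partial_s+\beta\partial_t$ and $\phi=\partial f/f=\alpha\Phi+\beta\Psi$. Then
\[
g(w')/f(w)=1+\phi(w)+(\alpha\beta-z)\Gamma(w),
\]
and we must show that the right side has nonpositive derivative in $r$. By (S3), $\partial_r\phi\le0$. Applying (S2) to $f_s$ and to $f$ gives
\[
ff_sf_{str}\le ff_{st}f_{sr}\le f_sf_{st}f_r
\]
above $w$. So $\partial_r\Gamma\le0$ where $f_s>0$, and hence everywhere above $w$ by continuity (the case $f_s\equiv0$ is trivial). Finally, $2\alpha\beta\,\Gamma=\phi^2+\partial\phi$. Moreover $\partial_r\partial\phi=\partial^2(f_r/f)\ge0$, by (S3) for the restriction of $f$ to the plane through $w$ spanned by the directions of $\partial$ and $\partial_r$. Therefore $\alpha\beta\,\partial_r\Gamma\ge\phi\,\partial_r\phi$, and \eqref{eq:step} yields
\[
-z\,\partial_r\Gamma\le-\frac{z\phi}{\alpha\beta}\,\partial_r\phi\le-\partial_r\phi\quad\text{at }w.
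\]
The claim follows.

Now start from $F_0$ and the point $s_i=-\alpha_i$, $t_i=-\beta_i$. This point is above the roots, and the logarithmic derivatives of $F_0$ there are $\lan X_0^{-1}x_i,x_i\ran$ and $\lan Y_0^{-1}y_i,y_i\ran$. Apply the claim to the pairs $(s_i,t_i)$ in turn. The logarithmic derivatives in the unused variables never increase, so \eqref{eq:step} holds at each step. In the end the origin is above the roots of $F_z$. Thus $q(z)>0$, and Lemma \ref{lem:select} applies.
\end{proof}

We now let the second determinant count the selected vectors in prescribed groups. Auxiliary coordinates are used for a similar purpose in \cite{Bownik}.

\begin{theorem}\label{thm:thin}
Let $\{w_i\}_{i\in I}$ be a Parseval frame of nonzero vectors in a separable Hilbert space, and let $I_1,I_2,\dots$ be a partition of $I$ into finite sets. Let $0<\ell<p<1$ and $0<\theta<1$. Then there is $S\subseteq I$ such that $\sum_{i\in S}w_iw_i^*\ge\ell\,\Id$ and, for all $k$,
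\begin{equation}\label{eq:count}
\#(S\cap I_k)\le p\,\#I_k+\frac{p}{(1-\theta)^2(p-\ell)}\sum_{i\in I_k}\|w_i\|^2+\frac1{\theta^2(p-\ell)} .
\end{equation}
\end{theorem}

\begin{proof}
Fix $n$ and consider only the indices in $I_1\cup\dots\cup I_n$. Let $x_i=w_i$, and let $X=(p-\ell)\Id$ on the span of these vectors. For $i\in I_k$, let $y_i$ be the $k$-th standard basis vector of $\C^n$. Put
\[
\alpha_i=\theta(p-\ell),\qquad\beta_i=\frac{p\|w_i\|^2}{(1-\theta)^2(p-\ell)},\qquad C=\frac1{\theta^2(p-\ell)},
\]
and let $Y$ be diagonal with entries $C+\sum_{i\in I_k}\beta_i$. Then $X_0\ge(1-\theta)(p-\ell)\Id$ and $Y_0=C\Id$. The two terms in the hypothesis of Lemma \ref{lem:barrier} contribute at most $1-\theta$ and $\theta$. We obtain a set $S_n$ that satisfies \eqref{eq:count} for $k\le n$, and such that
\[
\sum_{i\in I_1\cup\dots\cup I_n}\big(p-\one_{S_n}(i)\big)|\lan f,w_i\ran|^2\le(p-\ell)\|f\|^2\quad\text{for all }f.
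\]
Along a subsequence, $\one_{S_n}$ converges pointwise to some $\one_S$. Then \eqref{eq:count} holds, and dominated convergence gives $p\|f\|^2-\sum_{i\in S}|\lan f,w_i\ran|^2\le(p-\ell)\|f\|^2$.
\end{proof}

\section{Exponential frames on Euclidean space}\label{sec:frames}

We begin with Theorem \ref{thm:two}. The passage from Fourier matrices to general spectra follows \cite{NOU13,NOU16}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
\textbf{Step 1.} Suppose that $A\le1$ and that $\Omega$ is the union of the cubes $m^{-1}(k+[0,1)^d)$, $k\in I$, where $I\subseteq\{0,\dots,m-1\}^d$. If $B\ge1$, take $\Lambda=\Z^d$. Otherwise put $p=\sqrt{AB}<1$, so that
\[
(p-A)(B-p)=p(\sqrt B-\sqrt A)^2\ge4p|\Omega|=4p\,\#I/m^d .
\]
The vectors $v_j=m^{-d/2}(e_j(k/m))_{k\in I}$, $j\in\{0,\dots,m-1\}^d$, form a Parseval frame for $\C^I$. It is transitive, since $\lan v_j,v_{j'}\ran$ depends only on $j-j'$ modulo $m$. Let $S$ be given by Theorem \ref{thm:transitive}, and let $\Lambda=S+m\Z^d$. For $f\in L^2(\Omega)$ and $y\in[0,1/m)^d$, put $\mathbf f(y)=(f(y+k/m))_{k\in I}$. Parseval's identity on $[0,1/m)^d$ gives
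\[
\sum_{\lambda\in\Lambda}|\lan f,e_\lambda\ran|^2=\int_{[0,1/m)^d}\sum_{j\in S}|\lan\mathbf f(y),v_j\ran|^2\,dy .
\]
Hence $E(\Lambda)$ has bounds $A,B$.

Translating $\Omega$ does not change frame bounds. Replacing $(\Omega,\Lambda)$ by $(L\Omega,L^{-1}\Lambda)$ multiplies the bounds and the measure by $L^d$. So the first assertion of the theorem holds for every finite union of dyadic cubes.

\medskip\noindent
\textbf{Step 2.} Let $\Omega$ be arbitrary. Choose $\eta>0$ so small that $A'=(\sqrt A+\eta)^2$ and $B'=(\sqrt B-\eta)^2$ still satisfy the hypothesis. Choose finite unions of dyadic cubes $\Omega_n$ with $|\Omega_n\triangle\Omega|\to0$. For large $n$, Step 1 gives frames $E(\Lambda_n)$ for $L^2(\Omega_n)$ with bounds $A',B'$. Testing the upper bound on $e_t$ gives
\[
\sum_{\lambda\in\Lambda_n}|\widehat{\one}_{\Omega_n}(\lambda-t)|^2\le B'|\Omega_n|.
\]
Since $\widehat\one_{\Omega_n}\to\widehat\one_\Omega$ uniformly and $\widehat\one_\Omega(0)>0$, the number of points of $\Lambda_n$ in a unit cube is bounded independently of $n$ and of the cube. Passing to a subsequence, the counting measures $\mu_n$ of $\Lambda_n$ converge vaguely to a measure $\mu=\sum_i\delta_{\lambda_i}$, where the $\lambda_i$ need not be distinct.

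For $g$ supported in a fixed compact set $K$, the Plancherel--P\'olya inequality states that
\[
\sum_{\nu\in\Z^d}\sup_{\nu+[0,1]^d}|\widehat g|^2\le C_K\|g\|^2 .
\]
Let $f\in L^2(\Omega)$ have bounded support and put $f_n=f\one_{\Omega_n}$. Applying the inequality to $f-f_n$ and to $f$ shows that $\int|\widehat f_n|^2d\mu_n\to\int|\widehat f|^2d\mu$. Hence $\{e_{\lambda_i}\}$ satisfies the frame inequalities with bounds $A',B'$ on a dense subspace of $L^2(\Omega)$, and therefore on all of it. Finally, choose distinct points $\lambda_i'$ with $|\lambda_i'-\lambda_i|\le1$ and $\sum_i\|e_{\lambda_i'}-e_{\lambda_i}\|^2_{L^2(\Omega)}\le\eta^2$. This changes the analysis operator by at most $\eta$ in norm, so $\Lambda=\{\lambda_i'\}$ has bounds $A,B$.

For the lattice assertion, we may assume that $\Omega\subseteq[0,1)^d$ and $A\le1$. Run the same argument with $\eta=0$ and $\Omega_n\subseteq[0,1)^d$. Then $\Lambda_n\subseteq\Z^d$, and $\mu$ is already the counting measure of a subset of $\Z^d$.
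\end{proof}

To reduce the density, we need the relation between density and frame measure, which goes back to \cite{BCHL} and was proved for unbounded spectra in \cite{BV2}. We include a proof of the form used below.

\begin{lemma}\label{lem:measure}
Let $E(\Lambda)$ be a frame for $L^2(\Omega)$ with upper bound $B$ and frame operator $T=\sum_\lambda e_\lambda e_\lambda^*$. Then, uniformly over cubes $Q$ of side $R\to\infty$,
\[
\sum_{\lambda\in\Lambda\cap Q}\|T^{-1/2}e_\lambda\|^2=|\Omega|R^d+o(R^d).
\]
In particular, $|\Omega|\le D^-(\Lambda)\le D^+(\Lambda)\le B$.
\end{lemma}

\begin{proof}
As above, $\Lambda$ has boundedly many points in unit cubes. Put $g_\lambda=T^{-1}e_\lambda$ and $h(\lambda,t)=\lan g_\lambda,e_t\ran\lan e_t,e_\lambda\ran$. Plancherel's theorem and the frame expansion of $e_t$ give
\[
\int_{\R^d}h(\lambda,t)\,dt=\|T^{-1/2}e_\lambda\|^2\quad\text{and}\quad\sum_{\lambda\in\Lambda}h(\lambda,t)=|\Omega| .
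\]
So the error is at most the total mass of $|h|$ over the pairs $(\lambda,t)$ with exactly one member in $Q$. The mass of $|\lan g_\lambda,e_t\ran|^2$ over these pairs is $O(R^d)$, because $\{g_\lambda\}$ is a frame. The mass of $|\lan e_t,e_\lambda\ran|^2$ over them is
\[
\int|\widehat\one_\Omega(s)|^2\,\#\big(\Lambda\cap(Q\triangle(Q+s))\big)\,ds\le CR^d\int|\widehat\one_\Omega(s)|^2\min\Big(1,\frac{1+|s|}R\Big)\,ds=o(R^d).
\]
The Cauchy--Schwarz inequality proves the formula. The last assertion follows from $|\Omega|/B\le\|T^{-1/2}e_\lambda\|^2\le1$.
\end{proof}

Subframes of nearly critical density were found in \cite{BV2}. The next proposition provides one of prescribed uniform density with an explicit lower bound.

\begin{proposition}\label{prop:sub}
Let $E(\Lambda_1)$ be a frame for $L^2(\Omega)$ with bounds $A_1,B_1$. Suppose that
\[
|\Omega|<D<D^-(\Lambda_1)\quad\text{and}\quad0<A<\frac{A_1}{B_1}\big(\sqrt D-\sqrt{|\Omega|}\big)^2 .
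\]
Then there is $\Lambda\subseteq\Lambda_1$ of uniform density $D$ such that $E(\Lambda)$ has bounds $A,B_1$.
\end{proposition}

\begin{proof}
Put $\ell=A/A_1$, $x=B_1\ell$ and $p=(x+\sqrt{x|\Omega|})/B_1$. By hypothesis,
\begin{equation}\label{eq:room}
pB_1+\frac{p}{p-\ell}|\Omega|=\big(\sqrt x+\sqrt{|\Omega|}\big)^2<D .
\end{equation}
Since $D<B_1$ by Lemma \ref{lem:measure}, we have $\ell<p<1$. Fix $\theta>0$ so small that the left side of \eqref{eq:room} stays below $D$ when its second term is divided by $(1-\theta)^2$.

Tile $\R^d$ by cubes $Q_k$ of side $R$, where $DR^d$ is an integer. Let $T$ be the frame operator of $E(\Lambda_1)$. Apply Theorem \ref{thm:thin} to the Parseval frame $w_\lambda=T^{-1/2}e_\lambda$ and the sets $I_k=\Lambda_1\cap Q_k$. By Lemma \ref{lem:measure} and \eqref{eq:count}, if $R$ is large then the resulting set $S$ satisfies
\[
\#(S\cap Q_k)\le DR^d\le\#(\Lambda_1\cap Q_k)\quad\text{for all }k.
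\]
Moreover, $\sum_{\lambda\in S}e_\lambda e_\lambda^*\ge\ell T\ge A\Id$. Enlarge $S$ inside $\Lambda_1$ to a set $\Lambda$ with exactly $DR^d$ points in each $Q_k$. This set has the required density and bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $D=(1+\ve)|\Omega|$ and $B_1=b|\Omega|>4D$. Choose $\Omega'\supseteq\Omega$ with $|\Omega'|$ slightly larger than $D$. Choose $A_1$ with $\sqrt{A_1}$ slightly smaller than $\sqrt{B_1}-2\sqrt{|\Omega'|}$. By the hypothesis on $a$, we can arrange that
\[
a<\frac{A_1}{B_1}(\sqrt{1+\ve}-1)^2 .
\]
Theorem \ref{thm:two} gives a frame $E(\Lambda_1)$ for $L^2(\Omega')$ with bounds $A_1,B_1$. By Lemma \ref{lem:measure}, $D^-(\Lambda_1)\ge|\Omega'|>D$. The same system is a frame for $L^2(\Omega)$ with the same bounds, and Proposition \ref{prop:sub} with $A=a|\Omega|$ gives $\Lambda$.

If $\Omega$ lies in a cube of side $L$ with $L^d>D$, take $\Omega'$ inside that cube. When $A_1\le L^d$, Theorem \ref{thm:two} allows $\Lambda_1\subseteq L^{-1}\Z^d$. When $A_1>L^d$, apply Proposition \ref{prop:sub} to the whole lattice instead; its density and both its bounds equal $L^d<b|\Omega|$.
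\end{proof}

Let $\PW_\Omega$ be the Paley--Wiener space of all $f\in L^2(\R^d)$ whose Fourier transform vanishes almost everywhere outside $\Omega$. Such functions are continuous, with $f(\lambda)=\lan\widehat f,e_{-\lambda}\ran$. Taking $b=32$ and using $(\sqrt{1+\ve}-1)^2>\ve^2/6$ for $\ve\le1$, we obtain a sampling theorem.

\begin{corollary}
Let $\Omega\subseteq\R^d$ have finite positive measure and let $0<\ve\le1$. There is $\Lambda\subseteq\R^d$ of uniform density $(1+\ve)|\Omega|$ such that
\[
\frac{\ve^2}{24}|\Omega|\,\|f\|^2\le\sum_{\lambda\in\Lambda}|f(\lambda)|^2\le32|\Omega|\,\|f\|^2\quad\text{for all}\quad f\in\PW_\Omega .
\]
\end{corollary}

\section{Exponential frames on extremal spectra}\label{sec:sharp}

The spectra in Theorem \ref{thm:sharp} are built from the non-units of a cyclic group. We first prove an inequality for an algebraic model, and then transfer it to the line.

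\subsection{The non-units of a cyclic group}
Let $m=p_1\cdots p_J$, where $p_1<\dots<p_J$ are primes. For $E\subseteq\Z_m$ write $|E|=\#E/m$. Let $N\subseteq\Z_m$ be the set of residues not coprime to $m$, and put $\omega=|N|$.

By an \emph{$m$-system} we mean a von Neumann algebra $\mathcal M$ with a faithful normal tracial state $\tau$, together with the following elements of $\mathcal M$:
\begin{itemize}
\item pairwise orthogonal projections $P_n$, $n\in\Z_m$, whose sum is $1$;
\item a unitary $U$ with $UP_nU^*=P_{n+1}$;
\item a projection $\Pi$ that commutes with $U$.
\end{itemize}
We write $P_E=\sum_{n\in E}P_n$, so that $\tau(P_E)=|E|$. In the application, $P_N$ represents the spectrum, $\Pi$ the set of frequencies, and $\tau(\Pi)$ its density.

\begin{proposition}\label{prop:model}
Let $\rho\ge1$ and $0<\delta\le1$. There is $m$ as above such that no $m$-system satisfies either of the following:
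\begin{enumerate}[(i)]
\item $\tau(\Pi)\le\rho\omega$ and $P_N\Pi P_N\ge\big((\sqrt\rho-1)^2+\delta\big)\omega P_N$;
\item $\tau(\Pi)\ge\rho\omega$ and $P_N\Pi P_N\le\big((\sqrt\rho+1)^2-\delta\big)\omega P_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take consecutive primes starting from a large $p_1$, and stop as soon as $\sum_j1/p_j\ge p_1^{-1/2}$. Put $\theta=1/p_1$. As $p_1\to\infty$ we have $\omega=1-\prod_j(1-1/p_j)\sim p_1^{-1/2}$. Thus $\omega\to0$ and $\theta/\omega\to0$.

Suppose that (i) or (ii) holds, and let $\sigma=1$ or $\sigma=-1$, respectively. Put
\[
\xi=(\sqrt\rho-\sigma)^2+\sigma\delta/2,\qquad x=\xi\omega,\qquad\gamma=\delta\omega/2,\qquad H=\sigma(\Pi-x).
\]
For large $p_1$ we have $0<x<1$, and $P_NHP_N\ge\gamma P_N$. For $E\subseteq N$, let $R_E$ be the inverse of $P_EHP_E$ in $P_E\mathcal MP_E$. Write $R=R_N$ and $\beta=\tau(R)$. We estimate $\beta$ by Schur complements, as in the usual derivation of the Marchenko--Pastur equation.

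Let $E_j$ be the set of residues divisible by some $p_i$ with $i\ne j$. Let $N_j=N\setminus E_j$ be the set of residues divisible by $p_j$ only. The sets $N_j$ are disjoint. By the Chinese remainder theorem, the subgroup $G_j\subseteq\Z_m$ of order $p_j$ leaves $E_j$ invariant, and the translates $N_j+h$, $h\in G_j$, partition $\Z_m\setminus E_j$. In particular,
\[
(1-\omega)/p_j\le|N_j|\le\theta .
\]
The operator $Y_j=H-HR_{E_j}H$ commutes with $U^h$ for $h\in G_j$, and $P_{E_j}Y_j=0$. Consequently,
\begin{equation}\label{eq:sweep}
\tau(P_{N_j}Y_j)=\frac1{p_j}\sum_{h\in G_j}\tau(P_{N_j+h}Y_j)=\frac{\tau(Y_j)}{p_j}.
\end{equation}
The block inversion formula for $N=E_j\cup N_j$ states that, with inverses taken in $P_{N_j}\mathcal MP_{N_j}$,
\[
P_{N_j}RP_{N_j}=(P_{N_j}Y_jP_{N_j})^{-1},\qquad R-R_{E_j}=RP_{N_j}(P_{N_j}RP_{N_j})^{-1}P_{N_j}R .
\]
The first identity, the Cauchy--Schwarz inequality and \eqref{eq:sweep} give $\tau(Y_j)>0$ and
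\begin{equation}\label{eq:diag}
\tau(P_{N_j}R)\ge\frac{|N_j|^2}{\tau(P_{N_j}Y_j)}\ge\frac{(1-\omega)^2}{p_j\,\tau(Y_j)} .
\end{equation}
The second identity and $R^2\le R/\gamma$ give $\beta-\tau(R_{E_j})\le|N_j|/\gamma\le\theta/\gamma$.

Since $\Pi$ is a projection, $H^2=\sigma(1-2x)H+x(1-x)$. Also $\tau(R_{E_j}H)=|E_j|$. Hence
\[
\tau(Y_j)=\sigma\big(\tau(\Pi)-x-(1-2x)|E_j|\big)-x(1-x)\tau(R_{E_j})\le\Theta-x(1-x)\beta,
\]
where
\[
\Theta=\sigma\big(\tau(\Pi)-x-\omega\big)+2x\omega+\theta(1+x/\gamma).
\]
Summing \eqref{eq:diag} over $j$ and using $\sum_j1/p_j\ge\omega$, we get
\[
\beta\big(\Theta-x(1-x)\beta\big)\ge(1-\omega)^2\omega .
\]
By the inequality of arithmetic and geometric means, $\Theta\ge2(1-\omega)\sqrt{\omega x(1-x)}$. Dividing by $\omega$ and using $\sigma\tau(\Pi)\le\sigma\rho\omega$, we arrive at
\[
\sigma(\rho-\xi-1)\ge2(1-\omega)\sqrt{\xi(1-\xi\omega)}-2\xi\omega-\frac\theta\omega\Big(1+\frac{2\xi}\delta\Big).
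\]
This inequality no longer involves the system, and its right side tends to $2\sqrt\xi$ as $p_1\to\infty$. For $\sigma=1$ the limiting inequality is $\rho\ge(\sqrt\xi+1)^2$, and for $\sigma=-1$ it is $\rho\le(\sqrt\xi-1)^2$. Both are false for our choice of $\xi$. So (i) and (ii) are impossible once $p_1$ is large.
\end{proof}

\subsection{Transfer to the real line}
We use a trace per unit length, in the manner of Szeg\H o-type theorems for F\o lner sequences \cite{Bedos}. The following simple lemma deals with frequencies outside $\Z$.

\begin{lemma}\label{lem:bessel}
Let $\Omega\subseteq[0,1]$ and suppose that the upper inequality in \eqref{eq:main} holds. Then $\Lambda$ has at most $2b$ points in any interval of length $1/2$, and
\[
\sum_{\lambda\in\Lambda}|\lan f,e_\lambda\ran|^2\le2\pi^2b\,\|f\|^2\quad\text{for all}\quad f\in L^2[0,1].
\]
\end{lemma}

\begin{proof}
If $|t-\lambda|\le1/4$, then $|\lan e_t,e_\lambda\ran_{L^2(\Omega)}|\ge|\Omega|/\sqrt2$. Testing \eqref{eq:main} on $e_t$ gives the first assertion. The function $(\sin\pi y)^2/(\pi y)^2$ is at least $4/\pi^2$ on $[-\frac12,\frac12]$ and has Fourier transform $(1-|s|)_+$. Hence, for finitely supported $(c_\lambda)$,
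\[
\Big\|\sum c_\lambda e_\lambda\Big\|^2_{L^2[0,1]}\le\frac{\pi^2}4\sum_{|\lambda-\mu|<1}|c_\lambda||c_\mu|\le\frac{\pi^2}{4}\cdot8b\sum|c_\lambda|^2 .
\]
The second assertion follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We may assume that $\delta\le1$. Let $m$ be given by Proposition \ref{prop:model} for $\rho=1+\ve$ and $\delta/20$. For $k\ge1$, put
\[
\Omega_k=\big\{y\in[0,1):\lfloor kmy\rfloor\text{ is not coprime to }m\big\},
\]
so that $|\Omega_k|=\omega$. We show that $\Omega_k$ has properties (i)--(iii) for all large $k$. If not, one fixed property fails for infinitely many $k$, with witnesses $\Lambda_k,a_k,b_k$. From now on $k$ runs over these values.

\medskip\noindent
\textbf{Step 1.} We define operators on $L^2[0,1)$. For $n\in\Z_m$, let $P_{n,k}$ be multiplication by the indicator of $\{y:\lfloor kmy\rfloor\equiv n\bmod m\}$. Let $U_k$ be translation by $1/(km)$ modulo $1$, so that $U_kP_{n,k}U_k^*=P_{n+1,k}$. Define $V_k:L^2[0,1)\to\ell^2(\Lambda_k)$ by
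\[
V_kf=c_k\big(\lan f,e_\lambda\ran\big)_{\lambda\in\Lambda_k},
\]
where $c_k=1$ in cases (i) and (ii), and $c_k=(2\pi^2b_k)^{-1/2}$ in case (iii). Put $K_k=V_k^*V_k$. Then $0\le K_k\le\Id$; in case (iii) this is Lemma \ref{lem:bessel}.

For a half-open interval $I$ with integer endpoints, let $\chi_I$ be the projection onto $\operatorname{span}\{e_j:j\in\Z\cap I\}$. Let $\chi_I'$ be the projection of $\ell^2(\Lambda_k)$ onto $\ell^2(\Lambda_k\cap I)$. Fix $k$. In the basis $(e_j)_{j\in\Z}$, the entries of $P_{n,k}$ and $V_k$ are $O(1/(1+r))$, where $r$ is the distance between the two indices. Also, $\Lambda_k$ has boundedly many points in unit intervals. Therefore the squared Hilbert--Schmidt norms of $[P_{n,k},\chi_I]$ and $V_k\chi_I-\chi_I'V_k$ are $O(\log|I|)$ as $|I|\to\infty$, uniformly in the position of $I$.

Choose $I_k$ so that these squared norms are at most $|I_k|/k$. We also require that $\#(\Lambda_k\cap I_k)/|I_k|$ be within $1/k$ of $D^-(\Lambda_k)$ in cases (i) and (iii), and of $D^+(\Lambda_k)$ in case (ii). Write $\chi_k=\chi_{I_k}$, $\chi_k'=\chi'_{I_k}$ and $W_k=V_k\chi_k-\chi_k'V_k$.

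\medskip\noindent
\textbf{Step 2.} The bounded sequences of operators $(X_k)$ with $\|[X_k,\chi_k]\|_{\mathrm{HS}}^2=o(|I_k|)$ form a unital $C^*$-algebra $\mathcal A$. Fix a free ultrafilter $\mathcal U$ and define a state on $\mathcal A$ by
\[
\tau\big((X_k)\big)=\lim_{\mathcal U}\frac{\tr(\chi_kX_k\chi_k)}{|I_k|}.
\]
It is a trace, because
\[
\tr(\chi_k[X_k,Y_k]\chi_k)=\tr\big(\chi_kX_k(\Id-\chi_k)Y_k\chi_k\big)-\tr\big(\chi_kY_k(\Id-\chi_k)X_k\chi_k\big)=o(|I_k|).
\]
Let $\mathcal M$ be the von Neumann algebra generated by $\mathcal A$ in the GNS representation. Then $\tau$ extends to a faithful normal tracial state on $\mathcal M$.

The sequences $(P_{n,k})$, $(U_k)$ and $(K_k)$ belong to $\mathcal A$, since $U_k$ is diagonal in the basis $(e_j)$ and $[K_k,\chi_k]=V_k^*W_k-W_k^*V_k$. Denote their images in $\mathcal M$ by $P_n$, $U$ and $K$. The frame inequalities for $\Lambda_k$ state that
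\begin{equation}\label{eq:compress}
c_k^2a_k\omega P_{N,k}\le P_{N,k}K_kP_{N,k}\le c_k^2b_k\omega P_{N,k},\qquad P_{N,k}=\sum_{n\in N}P_{n,k}.
\end{equation}

In cases (i) and (ii), $K_k$ is the projection onto the closed span of $E(\Lambda_k)$. So $\Pi=K$ is a projection commuting with $U$, and $\tau(\Pi)=\lim_{\mathcal U}\#(\Lambda_k\cap I_k)/|I_k|$. By \eqref{eq:compress}, we have obtained an $m$-system of a kind excluded by Proposition \ref{prop:model}.

\medskip\noindent
\textbf{Step 3.} In case (iii), let $\Pi$ be the support projection of $K$, so that $K\le\Pi$. We check that $\Pi$ commutes with $U$ and that $\tau(\Pi)\le\rho\omega$.

Let $C_k$ be multiplication by the indicator of $[0,1-1/(km))$. Since $\|(\Id-C_k)\chi_k\|_{\mathrm{HS}}^2=|I_k|/(km)$, the sequence $(C_k)$ lies in $\mathcal A$ and its image is $1$. On the range of $C_k$, the operator $U_k$ is an ordinary translation. Thus $V_kU_kC_k$ equals $V_kC_k$ followed by a diagonal unitary, and $C_kU_k^*K_kU_kC_k=C_kK_kC_k$. It follows that $U$ commutes with $K$, and hence with $\Pi$.

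Let $Z_k$ be the projection onto the space of all $f$ with $\chi_kf=f$ and $\chi_k'V_kf=0$. It commutes with $\chi_k$, and its rank is at least $|I_k|-\#(\Lambda_k\cap I_k)$. So $(Z_k)$ defines a projection $Z\in\mathcal M$ with $\tau(Z)\ge1-\rho\omega$. Since $V_kZ_k=W_kZ_k$, we have $\tau(ZKZ)=0$. Hence $KZ=0$, so $\Pi\le1-Z$ and $\tau(\Pi)\le\rho\omega$.

Finally, the failure of (iii) means that
\[
c_k^2a_k>\frac{5\ve^2+\delta}{2\pi^2}\ge\frac{\ve^2}4+\frac\delta{20}\ge(\sqrt\rho-1)^2+\frac\delta{20}.
\]
By \eqref{eq:compress} and $K\le\Pi$, this again contradicts Proposition \ref{prop:model}.
\end{proof}

We conclude by recording the optimal constants.

\begin{corollary}\label{cor:opt}
\begin{enumerate}[(i)]
\item Let $0<\ve\le1$. Consider the pairs $(a,b)$ of positive numbers with the following property: for every compact set $\Omega$ of positive measure in an interval of length $L$, there is $\Lambda\subseteq L^{-1}\Z$ of uniform density at most $(1+\ve)|\Omega|$ satisfying \eqref{eq:main}. Over these pairs, $\sup a=(\sqrt{1+\ve}-1)^2$ and $\inf b=4$.
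\item If $a,b>0$ and $\sqrt b-\sqrt a<2$, then there is a finite union of intervals $\Omega\subseteq[0,1]$ with $a|\Omega|\le1$ for which no $\Lambda\subseteq\Z$ satisfies \eqref{eq:main}.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $0<\ve'\le\ve$. If $L\le(1+\ve')|\Omega|$, then the lattice $L^{-1}\Z$ satisfies \eqref{eq:main} with the constants $1$ and $1+\ve'$. Otherwise the lattice assertion of Theorem \ref{thm:main} applies with $\ve'$ in place of $\ve$. Taking $\ve'=\ve$ and $b\to\infty$ gives $\sup a\ge(\sqrt{1+\ve}-1)^2$. Taking $\ve'\to0$ gives $\inf b\le4$. The reverse inequalities follow from Theorem \ref{thm:sharp}(i), and from Theorem \ref{thm:sharp}(ii) with $\ve=0$ together with Landau's inequality.

(ii) Choose $\ve\ge0$ with $\sqrt b-1<\sqrt{1+\ve}<\sqrt a+1$. Then choose $\delta>0$ with $a>(\sqrt{1+\ve}-1)^2+\delta$ and $b<(\sqrt{1+\ve}+1)^2-\delta$. Let $\Omega$ be the set from the proof of Theorem \ref{thm:sharp}; its measure $\omega$ can be taken as small as we wish. Any $\Lambda\subseteq\Z$ satisfying \eqref{eq:main} would have $D^+(\Lambda)<(1+\ve)|\Omega|<D^-(\Lambda)$, which is impossible.
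\end{proof}

\end{document}
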